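\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\ve}{\mathbf e_3}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Regularization through the vertical velocity]{Global Regularity for the 3D Navier--Stokes Equations with Damping or Noise on the Vertical Velocity Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
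We study the three-dimensional periodic Navier--Stokes equations with a damping term $\alpha|u_3|^{\beta-1}u_3$ in the equation for the vertical velocity only. We prove global well-posedness for all $H^1$ data, all $\alpha>0$ and all $\beta\ge4$. The smallest exponent known before was $\beta=5$. At $\beta=4$ the energy law places $u_3$ exactly in the scale-invariant Prodi--Serrin space $L^5_{t,x}$, and the result remains true when this damping is weakened by a logarithm. The main tool is a weighted energy, built from the Helmholtz projections of horizontal slabs, on which every monotone damping of $u_3$ acts with a favorable sign. We also answer a question of Brandt and Kukavica: for every $H^1$ datum, a linear It\^o noise on the vertical velocity prevents blow-up with probability tending to one as its intensity grows.
\end{abstract}
\maketitle

\section{Introduction}

Consider a viscous incompressible fluid in the periodic box $\Omega=\T^3=(\R/2\pi\mathbb Z)^3$, subject to a friction force that opposes vertical motion only. Its velocity $u=(u_h,u_3)$ and pressure $p$ satisfy
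\begin{subequations}\label{sys}
\begin{align}
&\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p+g(u_3)\ve=0,\\
&\nabla\cdot u=0,\qquad u(0)=u_0 .
\end{align}
\end{subequations}
Here $\nu>0$ is the viscosity, $x=(x_h,x_3)$, and the subscript $h$ refers to the two horizontal directions. As in \cite{BK}, the velocity has zero mean, and the pressure gradient contains the spatially constant vertical part needed to preserve this. The friction law satisfies
\begin{equation}\label{mono}
g\in C^1(\R),\qquad g(0)=0,\qquad g'\ge0 .
\end{equation}
The model case is $g(s)=\alpha|s|^{\beta-1}s$ with $\alpha>0$.

For $g=0$ this is the Navier--Stokes system. When all three components are damped, by $\alpha|u|^{\beta-1}u$, global regularity was proved for $\beta\ge7/2$ in \cite{CJ}. It is now known for $\beta>3$, and for $\beta=3$ if $4\alpha\nu\ge1$; see \cite{HR} and the references there. In those results the damping absorbs the convection term. In \eqref{sys} the horizontal velocity is not damped, so this mechanism is not available.

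\subsection{Regularity criteria in terms of one velocity component}
The Prodi--Serrin theorem says that a Navier--Stokes solution is regular if $u\in L^q_tL^p_x$ with $2/q+3/p\le1$ and $p>3$. Neustupa and Penel \cite{NP} began the study of conditions on $u_3$ alone. Energy estimates for $\nabla_hu$ and $\nabla u$ were developed in \cite{KZ,CT}, and they led Zhou and Pokorn\'y \cite{ZP} to the condition $2/q+3/p\le3/4+1/(2p)$, $p>10/3$. For $p=q$ this requires $u_3\in L^6_{t,x}$.

Chae and Wolf \cite{CW} reached the whole range $2/q+3/p<1$ by testing the local energy inequality with a backward heat kernel in $x_3$. Wang, Wu and Zhang \cite{WWZ} reached the line $2/q+3/p=1$ in the Lorentz class $L^{q,1}_tL^p_x$. Scale-invariant criteria that involve derivatives of $u_3$ are given in \cite{CZ,HLLZ,GXZ}. To our knowledge, it is still open whether $u_3\in L^5_{t,x}$ implies regularity.

\subsection{Regularization through the vertical velocity only}
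The energy law for \eqref{sys} with the power damping gives $u_3\in L^{\beta+1}_{t,x}$. Combining a partial damping with a criterion of the above kind goes back to Yamazaki; see the account in \cite[Section 1]{BK}. Brandt and Kukavica \cite{BK} recently proved global regularity for $\beta=5$, which corresponds to the exponent $6$ of \cite{ZP}. The Prodi--Serrin exponent $5$ corresponds to $\beta=4$, and we know of no result for $\beta<5$.

There are two obstacles. At $\beta=4$ the corresponding criterion is not known even without damping. Moreover, the method of \cite{CW} does not transfer directly for any $\beta$. The damping contributes to the pressure, and the flux of this contribution through horizontal planes has no sign and is of the same order as the dissipation by friction.

In this paper we prove that \eqref{sys} is globally well-posed whenever $g$ satisfies \eqref{mono} and
\begin{equation}\label{growth}
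\liminf_{|s|\to\infty}\frac{g'(s)\log|s|}{|s|^3}>0
\end{equation}
(Theorem \ref{main}). This covers all powers $\beta\ge4$. It also covers $g(s)=\alpha|s|^3s/\log(e+|s|)$, for which the energy law gives less than $u_3\in L^5_{t,x}$.

Like \cite{CW}, we measure the energy in horizontal slabs. However, we first apply the Helmholtz projection of each slab, in the spirit of the local pressure of Wolf \cite{Wolf}. This removes the pressure and replaces $u_3$ by its difference from a harmonic function. After averaging over the thickness of the slab, Jensen's inequality gives the damping a favorable sign. The resulting estimate shows that the energy concentrates on planes at most at an arbitrarily small power rate. The damping then supplies the power gain needed to close the $H^1$ estimate.

We also consider the system in which the damping is replaced by a linear It\^o noise on the vertical velocity,
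\begin{equation}\label{sto}
du+\big(-\nu\Delta u+\cP[(u\cdot\nabla)u]\big)\,dt=\lambda\,\cP(u_3\ve)\,dW .
\end{equation}
Here $W$ is a real Brownian motion and $\cP$ is the Leray projection. It is shown in \cite{BK} that the solution is global with probability tending to one as $\lambda\to\infty$, provided that $u_0$ is orthogonal to all purely horizontal divergence-free fields. The case of arbitrary data is left as a question in \cite[Section 2.5]{BK}. Theorem \ref{noise} answers it affirmatively.

\section{Preliminaries}

Rescaling $u$ and $t$ changes $g$ and $\lambda$ but preserves \eqref{mono} and \eqref{growth}, so we take $\nu=1$. Let $H$ be the space of divergence-free fields in $L^2(\Omega)$ with zero mean, and let $\cP$ be the orthogonal projection onto $H$. Put $V=H\cap H^1$, $D(A)=H\cap H^2$, $A=-\Delta$ and $B(u,v)=\cP[(u\cdot\nabla)v]$. We write $\norm\cdot_p$ for the norm of $L^p(\Omega)$, and $\norm\cdot$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$. The notation $a\lesssim b$ means $a\le Cb$.

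System \eqref{sys} takes the functional form
\begin{equation}\label{fun}
\frac{du}{dt}+Au+B(u,u)+\cP(g(u_3)\ve)=0 .
\end{equation}
We call a solution \emph{regular} on an interval $I$ if $u\in C(I;D(A))\cap C^1(I;H)$. Let $G(s)=\int_0^sg$. By \eqref{mono}, $G$ is convex and $0\le G(s)\le sg(s)$. Regular solutions satisfy
\begin{equation}\label{energy}
\frac12\frac d{dt}\norm u^2+\norm{\nabla u}^2+\int_\Omega u_3g(u_3)\,dx=0 .
\end{equation}
Since $g$ is monotone, any two of them satisfy
\begin{equation}\label{stab}
\frac d{dt}\norm{u-\tilde u}^2\le C\norm{\nabla u}^4\norm{u-\tilde u}^2 .
\end{equation}

The next two lemmas are known, and we include their short proofs. For the first see \cite{KZ,CT,ZP}. The second is a refined Sobolev inequality \cite{GMO,Led}.

\begin{lemma}\label{cubic}
For $u\in D(A)$,
\begin{align}
|(B(u,u),\Delta_hu)|&\lesssim\int_\Omega|u_3||\nabla u||\nabla\nabla_hu|\,dx,\label{cub1}\\
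|(B(u,u),\Delta u)|&\lesssim\int_\Omega|\nabla_hu||\nabla u|^2\,dx.\label{cub2}
\end{align}
\end{lemma}
\begin{proof}
Both inner products equal $-\sum\int\partial_ku_j\,\partial_ju_i\,\partial_ku_i$, with $k\le2$ in the first and $k\le3$ in the second. Since $\partial_3u_3=-\dv_hu_h$, every term contains a horizontal derivative. This gives \eqref{cub2}.

Now let $k\le2$. A term with $i=3$ or $j=3$ contains $\partial_ku_3$, and we integrate by parts in $x_k$. By the Cayley--Hamilton theorem for the matrix $\nabla_hu_h$, the remaining integrands add up to $-\partial_3u_3\,(|\nabla_hu_h|^2-\det\nabla_hu_h)$. Integrating by parts in $x_3$ gives \eqref{cub1}.
\end{proof}

\begin{lemma}\label{refined}
Let $u\in D(A)$ and suppose that $\sqrt s\,\norm{e^{s\Delta}u}_\infty\le M$ for all $s>0$. Then $\norm{\partial_ju}_3^3\lesssim M\norm{\nabla\partial_ju}^2$ for $j=1,2,3$.
\end{lemma}
\begin{proof}
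The function $f=\partial_ju$ satisfies $\norm{e^{s\Delta}f}_\infty\le CM/s$. For $\ell>0$ take $s=2CM/\ell$. Then $|\{|f|>\ell\}|\le4\ell^{-2}\norm{f-e^{s\Delta}f}^2$, and therefore
\[
\norm f_3^3\lesssim\sum_\xi|\hat f(\xi)|^2\int_0^\infty\big(1-e^{-2CM|\xi|^2/\ell}\big)^2d\ell\lesssim M\norm{\nabla f}^2.\qedhere
\]
\end{proof}

Next we define the weighted energy. Fix $\sigma\in(0,1)$. For $z\in\T$ and $0<r\le1$, let $S=S_{z,r}=\T^2\times(z-r,z+r)$. Let $\Pi_S$ be the orthogonal projection of $L^2(S)$ onto the orthogonal complement of $\{\nabla\phi:\phi\in H^1(S)\}$. With $d\mu=\sigma r^{-1-\sigma}dr$, define for vector fields $f,f'\in L^2(\Omega)$
\begin{equation}\label{Q}
Q(f,f')(z)=(f,f')+\int_0^1(\Pi_Sf,\Pi_Sf')_{L^2(S)}\,d\mu(r).
\end{equation}
Set $\Phi(y)=\max\{|y|^{-\sigma},1\}$ for $|y|\le\pi$, and $e_f(x_3)=\int_{\T^2}|f|^2dx_h$. By Fubini's theorem, for $k\in L^1(\T)$ and almost every $z$,
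\begin{equation}\label{cake}
\int_\T k\,dy+\int_0^1\!\!\int_{z-r}^{z+r}k\,dy\,d\mu(r)=(\Phi*k)(z).
\end{equation}
Hence
\begin{equation}\label{CS}
0\le Q(f,f)\le\Phi*e_f,\qquad|Q(f,f')|^2\le Q(f,f)\,Q(f',f').
\end{equation}
In particular, $Q$ is a bounded bilinear map from $L^2\times L^2$ to $L^1(\T)$. It is invariant under horizontal translations and commutes with vertical ones. So for $f,f'\in H^1$ and $j=1,2$,
\begin{equation}\label{parts}
Q(f,\partial_jf')=-Q(\partial_jf,f'),\qquad Q(f,\partial_3f')=\partial_zQ(f,f')-Q(\partial_3f,f').
\end{equation}
Since $\ve=\nabla x_3$ on every slab, we also have
\begin{equation}\label{grad}
Q(u,\nabla\phi)=Q(u,\ve)=0\qquad\text{for }u\in H,\ \phi\in H^1(\Omega).
\end{equation}

We will use the following fact in the next two lemmas. If $\psi$ is harmonic in $S$ and $F$ is convex, then $F(\psi)$ is subharmonic, so that
\begin{equation}\label{convex}
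x_3\longmapsto\int_{\T^2}F(\psi)\,dx_h\quad\text{is convex on }(z-r,z+r).
\end{equation}

\begin{lemma}\label{coercive}
For $f\in H$ we have $\Phi*e_f\le C_\sigma Q(f,f)$ almost everywhere on $\T$.
\end{lemma}
\begin{proof}
Fix $z$ with $(\Phi*e_f)(z)<\infty$. Put $a(r)=\norm f_{L^2(S_{z,r})}$ and $b(r)=\norm{\Pi_Sf}_{L^2(S_{z,r})}$. Since $\nabla\cdot f=0$, we have $f=\Pi_Sf+\nabla\phi$ in $S$ with $\phi$ harmonic. By \eqref{convex}, $e_{\nabla\phi}$ is convex. Its integral over the middle half of $(z-r,z+r)$ is therefore at most half of its integral over the whole interval. This gives
\[
a(r/2)\le b(r)+2^{-1/2}a(r).
\]
We take norms in $L^2(d\mu)$. A change of variables gives $\norm{a(\cdot/2)}_{L^2(d\mu)}\ge2^{-\sigma/2}(\norm a_{L^2(d\mu)}-\norm f)$, so
\[
(2^{-\sigma/2}-2^{-1/2})\norm a_{L^2(d\mu)}\le\norm b_{L^2(d\mu)}+\norm f .
\]
The coefficient on the left is positive because $\sigma<1$. The lemma now follows from \eqref{cake}.
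\end{proof}

Let $\cM$ be the Hardy--Littlewood maximal operator on $\T$.

\begin{lemma}\label{sign}
Let $u\in D(A)$ and $U(x_3)=\norm{u_3(\cdot,x_3)}_{L^5(\T^2)}$. The following hold almost everywhere on $\T$.
\begin{enumerate}
\item If $g$ satisfies \eqref{mono}, then $Q(u,g(u_3)\ve)\ge0$.
\item For scalar $\psi\in L^2(\Omega)$, $|Q(u,\psi\ve)|\le C_\sigma\,\Phi*\big(\cM U\,\norm\psi_{L^{5/4}(\T^2)}\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\Pi_Su=u-\nabla\phi$, where $\Delta\phi=0$ in $S$ and $\partial_3\phi=u_3$ on $\partial S$. By elliptic regularity $\phi\in H^3(S)$. Thus $\partial_3\phi$ is harmonic, continuous on $\overline S$, and equal to $u_3$ on the planes $x_3=z\pm r$. Moreover,
\begin{equation}\label{third}
(\Pi_Su,\Pi_S(\psi\ve))_{L^2(S)}=\int_S(u_3-\partial_3\phi)\,\psi\,dx .
\end{equation}

(1) Let $k(x_3)=\int_{\T^2}G(u_3)\,dx_h\ge0$. Since $G$ is convex, we have $g(u_3)(u_3-\partial_3\phi)\ge G(u_3)-G(\partial_3\phi)$. By \eqref{convex},
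\[
\int_SG(\partial_3\phi)\,dx\le r\,\big(k(z+r)+k(z-r)\big).
\]
Also $(u,g(u_3)\ve)\ge\int_\T k$. Combining these bounds with \eqref{third} and \eqref{cake}, we get
\[
Q(u,g(u_3)\ve)(z)\ge(\Phi*k)(z)-\sigma\int_{-1}^1|y|^{-\sigma}k(z+y)\,dy\ge(1-\sigma)(\Phi*k)(z)\ge0 .
\]

(2) By \eqref{convex}, $\norm{\partial_3\phi}_{L^5(\T^2)}\le U(z+r)+U(z-r)$ at every height in $S$. If $|x_3-z|<r$, then $|z\pm r-x_3|\le2r$. A dyadic decomposition in $r$ therefore gives
\[
\int_{|x_3-z|}^1\big(U(z+r)+U(z-r)\big)\,d\mu(r)\le C_\sigma|x_3-z|^{-\sigma}\cM U(x_3).
\]
Now apply H\"older's inequality on $\T^2$ in \eqref{third}, integrate in $r$, and use \eqref{cake} and $U\le\cM U$.
\end{proof}

Finally, we recall the local theory. Under \eqref{mono}, the nonlinear terms in \eqref{fun} are Lipschitz from bounded subsets of $H\cap H^{7/4}$ into $H$. The theory of semilinear parabolic equations \cite[Chapter 3]{Henry} gives the following.

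\begin{proposition}[Local solutions]\label{local}
Assume \eqref{mono} and let $u_0\in H\cap H^{7/4}$. Then \eqref{fun} has a unique maximal mild solution $u\in C([0,T_*);H^{7/4})$, and it is regular on $(0,T_*)$. If $T_*<\infty$, then $\norm{u(t)}_{H^{7/4}}$ is unbounded as $t\to T_*$.
\end{proposition}

Write $Ku=\cP(u_3\ve)$. For \eqref{sto} we use the following result from \cite[Section 3]{BK}.

\begin{proposition}[Local stochastic solutions]\label{localsto}
For $u_0\in V$, equation \eqref{sto} has a unique maximal solution with lifetime $\tau_*>0$ and paths in $C([0,\tau_*);V)\cap L^2_{\rm loc}([0,\tau_*);D(A))$. Almost surely on $\{\tau_*<\infty\}$ we have $\sup_{t<\tau_*}\norm{\nabla u}=\infty$. On $[0,\tau_*)$,
\[
d\norm{\nabla u}^2=\big(2(B(u,u),\Delta u)-2\norm{\Delta u}^2+\lambda^2\norm{\nabla Ku}^2\big)dt+2\lambda\norm{\nabla u_3}^2dW .
\]
\end{proposition}

\section{Regularity Results}

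We begin with the estimate for the weighted energy. It uses only the monotonicity of $g$, and its constants do not depend on $g$.

\begin{proposition}\label{slab}
Let $0<\sigma<1$ and $m\ge2$, and assume \eqref{mono}. Let $u$ be a regular solution of \eqref{fun} on $[t_0,t_1]$, and put $q=Q(u,u)$. Then for $t\in[t_0,t_1]$,
\begin{equation}\label{qbound}
\norm{q(t)}_{L^m(\T)}\le C_1\norm{\nabla u(t_0)}^2\exp\Big(C_1\int_{t_0}^t\norm{u_3}_5^5\,ds\Big),
\end{equation}
where $C_1$ depends only on $\sigma$ and $m$.
\end{proposition}

\begin{proof}
Put $d=\sum_{j=1}^3Q(\partial_ju,\partial_ju)$. By \eqref{parts}, $q$ is continuous in $t$ with values in $W^{2,1}(\T)$. It is also $C^1$ in $t$ with values in $L^1(\T)$. This justifies the computations below.

Lemma \ref{coercive}, \eqref{CS}, \eqref{parts} and the bound $\sup e_u\lesssim\norm{\nabla u}^2$ give
\begin{equation}\label{qd}
\Phi*e_u\lesssim q,\qquad\Phi*e_{\nabla u}\lesssim d,\qquad|\partial_zq|\le2\sqrt{qd},\qquad q\lesssim\norm{\nabla u}^2\le d .
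\end{equation}
By \eqref{parts}, $2Q(u,\Delta u)=\partial_z^2q-2d$. The field $(u\cdot\nabla)u$ has zero mean, and the mean of $g(u_3)\ve$ is vertical. So \eqref{grad} allows us to drop $\cP$ when we insert \eqref{fun} in $Q(u,\cdot)$. Lemma \ref{sign}(1) then yields
\begin{equation}\label{heat}
\partial_tq-\partial_z^2q+2d\le-2Q(u,(u\cdot\nabla)u).
\end{equation}

\emph{The convection term.} We write
\[
(u\cdot\nabla)u=\partial_3(u_3u)+\dv_h(u_3u_h)\,\ve+(N,0),\qquad N=\dv_h(u_h\otimes u_h).
\]
On each horizontal plane let $p_h=\sum_{i,j\le2}\Delta_h^{-1}\partial_i\partial_j(u_iu_j)$. Then $N=N^0+\nabla_hp_h$ with $\dv_hN^0=0$.

The field $(N^0,0)$ is orthogonal to all gradients on every slab, so it is fixed by $\Pi_S$. By \eqref{cake},
\[
Q(u,(N^0,0))=\Phi*\int_{\T^2}u_h\cdot N^0\,dx_h .
\]
Let $\cB=\frac12|u_h|^2+p_h$. Integrating by parts on $\T^2$ and using $\dv_hu_h=-\partial_3u_3$, we find
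\[
\int_{\T^2}u_h\cdot N^0\,dx_h=\int_{\T^2}\cB\,\dv_hu_h\,dx_h=-\partial_3\int_{\T^2}u_3\cB\,dx_h+\int_{\T^2}u_3\,\partial_3\cB\,dx_h .
\]
By \eqref{grad}, $Q(u,(\nabla_hp_h,0))=-Q(u,\partial_3p_h\,\ve)$. We treat the first two terms of the decomposition with \eqref{parts}. Altogether $Q(u,(u\cdot\nabla)u)=\partial_zJ+R$, where
\begin{align*}
J&=Q(u,u_3u)-\Phi*\int_{\T^2}u_3\cB\,dx_h,\\
R&=-Q(\partial_3u,u_3u)-\sum_{j\le2}Q(\partial_ju,u_3u_j\ve)
+\Phi*\int_{\T^2}u_3\,\partial_3\cB\,dx_h-Q(u,\partial_3p_h\,\ve).
\end{align*}

Let $U$ be as in Lemma \ref{sign}, and set
\[
\Theta(x_3)=\norm{u(\cdot,x_3)}_{L^{10/3}(\T^2)},\qquad\Gamma=\Phi*\big((\cM U)^2\Theta^2\big).
\]
H\"older's inequality and the boundedness of the Riesz transforms on $L^{5/4}(\T^2)$ give, on each plane,
\begin{gather*}
\norm{u_3u}_{L^2(\T^2)}\le U\Theta,\qquad\norm\cB_{L^{5/4}(\T^2)}\lesssim\Theta\,e_u^{1/2},\\
\norm{\partial_3\cB}_{L^{5/4}(\T^2)}+\norm{\partial_3p_h}_{L^{5/4}(\T^2)}\lesssim\Theta\,e_{\nabla u}^{1/2}.
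\end{gather*}
By \eqref{CS}, Lemma \ref{sign}(2), the Cauchy--Schwarz inequality in the convolutions, and \eqref{qd}, we obtain
\begin{equation}\label{JR}
|J|\lesssim\sqrt{q\Gamma},\qquad|R|\lesssim\sqrt{d\,\Gamma}.
\end{equation}

\emph{The $L^m$ estimate.} Put $X=\int_\T q^m$ and $D=\int_\T q^{m-1}d$. We multiply \eqref{heat} by $q^{m-1}$ and integrate by parts in the terms $\partial_z^2q$ and $\partial_zJ$. The first of them has a favorable sign. Using \eqref{qd} and \eqref{JR}, we get
\begin{equation}\label{X}
\frac1m\frac{dX}{dt}+2D\lesssim D^{1/2}\Big(\int_\T q^{m-1}\Gamma\Big)^{1/2}.
\end{equation}
Let $\Psi=\Phi*q^{m-1}$, which is positive unless $u=0$, and let $f=\Psi(x_3)^{1/2}u$. Since $\Phi$ is even and $\cM$ is bounded on $L^5(\T)$,
\[
\int_\T q^{m-1}\Gamma=\int_\T\Psi\,(\cM U)^2\Theta^2\lesssim\norm{u_3}_5^2\norm f_{10/3}^2\lesssim\norm{u_3}_5^2\norm f^{4/5}\norm f_{H^1}^{6/5}.
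\]
By \eqref{qd}, $\norm f^2=\int_\T q^{m-1}(\Phi*e_u)\lesssim X\lesssim D$. Next, \eqref{qd} and the Cauchy--Schwarz inequality give
\[
|\Psi'|\lesssim\Phi*(q^{m-3/2}d^{1/2})\le\Psi^{1/2}\big(\Phi*(q^{m-2}d)\big)^{1/2}.
\]
Therefore
\[
\norm{\nabla f}^2\lesssim\int_\T\Psi\,e_{\nabla u}+\int_\T\frac{|\Psi'|^2}\Psi\,e_u\lesssim\int_\T q^{m-1}(\Phi*e_{\nabla u})+\int_\T q^{m-2}d\,(\Phi*e_u)\lesssim D .
\]
The right side of \eqref{X} is thus at most $C\norm{u_3}_5X^{1/5}D^{4/5}$. Young's inequality gives $dX/dt\le C\norm{u_3}_5^5X$. Gronwall's inequality and the last bound in \eqref{qd} prove \eqref{qbound}.
\end{proof}

\begin{theorem}\label{main}
Suppose that $g$ satisfies \eqref{mono} and \eqref{growth}. For every $u_0\in V$, equation \eqref{fun} has a unique solution $u\in C([0,\infty);V)$ with $u(0)=u_0$ that is regular on $(0,\infty)$. It satisfies
\begin{equation}\label{apriori}
\sup_{t}\norm{\nabla u(t)}^2+\int\norm{\Delta u}^2dt\le F(\norm{\nabla u_0}),
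\end{equation}
where the supremum and the integral are over the whole time interval, and $F$ is a nondecreasing function depending only on $g$. In particular, this holds for $g(s)=\alpha|s|^{\beta-1}s$ with any $\alpha>0$ and $\beta\ge4$.
\end{theorem}

\begin{proof}
First let $u_0\in D(A)$, and let $u$ be the solution of Proposition \ref{local}. In Steps 1--3 we prove \eqref{apriori} on $(0,T_*)$. The constants there depend only on $g$ and on an upper bound for $\norm{u_0}$.

Assumptions \eqref{mono} and \eqref{growth} imply
\begin{equation}\label{gconseq}
|s|^{44/9}+\frac{|s|^5}{\log(e+|s|)}\lesssim sg(s)+s^2,\qquad|s|^{26/9}\lesssim g'(s)+1 .
\end{equation}
By \eqref{energy} and the Poincar\'e inequality,
\begin{equation}\label{budget}
\int_0^{T_*}\!\!\int_\Omega\Big(|u_3|^{44/9}+\frac{|u_3|^5}{\log(e+|u_3|)}+|\nabla u|^2\Big)dx\,dt\lesssim1 .
\end{equation}
Fix $\sigma=199/200$ and $m=200$. Let $C_1$ be the corresponding constant in \eqref{qbound}, and put $\eta=1/(200C_1)$. Consider an interval $I=[t_0,t_1]\subset(0,T_*)$ such that
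\begin{equation}\label{small}
\int_I\int_\Omega\frac{|u_3|^5}{\log(e+|u_3|)}\,dx\,dt\le\eta .
\end{equation}
Define the finite quantities
\begin{align*}
Y_0&=1+\norm{\nabla u(t_0)}^2,\qquad Z=\int_I\norm{\nabla\nabla_hu}^2dt,\\
Y&=1+\sup_I\norm{\nabla u}^2+\int_I\norm{\Delta u}^2dt+\int_I\int_\Omega g'(u_3)|\nabla u_3|^2dx\,dt,\\
M&=1+\sup_{t\in I}\,\sup_{s>0}\sqrt s\,\norm{e^{s\Delta}u(t)}_\infty .
\end{align*}

\emph{Step 1: integrability of $u_3$.} Let $\varphi=|u_3|^{22/9}$. By \eqref{gconseq} and \eqref{budget}, we have $\int_I\norm\varphi^2\lesssim1$ and $\int_I\norm\varphi_{H^1}^2\lesssim Y$. The H\"older and Gagliardo--Nirenberg inequalities give
\[
\norm{u_3}_6^6\le\norm{u_3}^{10/9}\norm\varphi_{9/2}^2\lesssim\norm\varphi^{1/3}\norm\varphi_{H^1}^{5/3}.
\]
Hence
\begin{equation}\label{L6}
\int_I\norm{u_3}_6^6\,dt\lesssim Y^{5/6}.
\end{equation}
Splitting according to whether $|u_3|\le Y$ or $|u_3|>Y$, we obtain from \eqref{small} and \eqref{L6}
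\[
\int_I\norm{u_3}_5^5\,dt\le\eta\log(e+Y)+Y^{-1}\int_I\norm{u_3}_6^6\,dt\le\eta\log(e+Y)+C .
\]
Proposition \ref{slab} now yields
\begin{equation}\label{qY}
\sup_I\norm q_{L^m(\T)}\lesssim Y_0Y^{1/200}.
\end{equation}

\emph{Step 2: a bound on $M$.} Let $0<r\le1$ and $|z'-z|<r$. By \eqref{qd},
\[
\int_{z-r}^{z+r}e_u\lesssim r^\sigma(\Phi*e_u)(z')\lesssim r^\sigma q(z').
\]
Averaging over $z'$ gives $\int_{z-r}^{z+r}e_u\lesssim r^{99/100}\norm q_{L^m}$.

Let $k_s$ be the heat kernel of $\T$. For $s\le1$ we have $|e^{s\Delta}u|^2\le e^{s\Delta}|u|^2\lesssim s^{-1}k_s*e_u$. We cover $\T$ by intervals of length $\sqrt s$ and use the Gaussian decay of $k_s$. This gives the first of the bounds
\[
s\norm{e^{s\Delta}u}_\infty^2\lesssim s^{-1/200}\norm q_{L^m},\qquad s\norm{e^{s\Delta}u}_\infty^2\lesssim s^{1/2}\norm{\nabla u}^2 ,
\]
and the second follows from $V\subset L^6$. We use the first for $Y^{-2}\le s\le1$ and the second for $s\le Y^{-2}$. For $s\ge1$ the left side is at most $C\norm u^2$, because $u$ has zero mean. Together with \eqref{qY}, this proves
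\begin{equation}\label{MY}
M^2\lesssim Y_0Y^{3/200}.
\end{equation}

\emph{Step 3: the $H^1$ estimate.} By Lemma \ref{refined},
\begin{equation}\label{L3}
\int_I\norm{\nabla u}_3^3\,dt\lesssim MY,\qquad\int_I\norm{\nabla_hu}_3^3\,dt\lesssim MZ .
\end{equation}
We test \eqref{fun} with $-\Delta_hu$. The damping contributes $\int g'(u_3)|\nabla_hu_3|^2\ge0$. By \eqref{cub1}, Young's inequality, \eqref{L6} and \eqref{L3},
\[
Z\lesssim Y_0+\int_I\norm{u_3}_6^2\norm{\nabla u}_3^2\,dt\lesssim Y_0+Y^{5/18}(MY)^{2/3}=Y_0+M^{2/3}Y^{17/18}.
\]
Next we test \eqref{fun} with $-\Delta u$. By \eqref{cub2} and \eqref{L3},
\[
Y\lesssim Y_0+(MZ)^{1/3}(MY)^{2/3},\qquad\text{and so}\qquad Y\lesssim Y_0+M^3Z .
\]
It follows that $Y\lesssim M^3Y_0+M^{11/3}Y^{17/18}$, and hence $Y\lesssim M^{66}Y_0$. Inserting \eqref{MY}, we get $Y\lesssim Y_0^{34}Y^{1/2}$, that is,
\begin{equation}\label{closed}
Y\lesssim Y_0^{68}.
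\end{equation}

By \eqref{budget}, every compact subinterval of $(0,T_*)$ splits into at most $1+C/\eta$ intervals that satisfy \eqref{small}. We iterate \eqref{closed} and use the continuity of $u$ in $V$ at $t=0$. This gives \eqref{apriori} on $(0,T_*)$.

\emph{Step 4: continuation.} Fix $\delta\in(0,T_*)$. The constants now depend on $\delta$ and on the bound \eqref{apriori}. We have $\norm{B(u,u)}\lesssim\norm{\nabla u}^{3/2}\norm{\Delta u}^{1/2}$. By \eqref{apriori} and the Poincar\'e inequality, the integrals of $\norm{B(u,u)}^2$ and $\norm{\nabla u}^4$ over $(0,T_*)$ are bounded.

By \eqref{energy}, there is $s_1\in(0,\delta/2)$ with $\int_\Omega G(u_3(s_1))\,dx\lesssim1$. Testing \eqref{fun} with $\partial_tu$ gives
\[
\norm{\partial_tu}^2+\frac d{dt}\Big(\norm{\nabla u}^2+2\int_\Omega G(u_3)\,dx\Big)\le\norm{B(u,u)}^2 .
\]
Thus $\int_{s_1}^{T_*}\norm{\partial_tu}^2\lesssim1$, and $\norm{\partial_tu(s_2)}\lesssim1$ for some $s_2\in(\delta/2,\delta)$. Applying \eqref{stab} to $u$ and its time translates, we find $\norm{\partial_tu}\lesssim1$ on $[\delta,T_*)$.

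Testing \eqref{fun} with $Au$ gives $\norm{\Delta u}\le\norm{\partial_tu}+\norm{B(u,u)}$. Hence $\norm{\Delta u}\lesssim1$ on $[\delta,T_*)$, and $T_*=\infty$ by Proposition \ref{local}.

\emph{Step 5: data in $V$.} Let $u_0^n\in D(A)$ be the Fourier truncations of $u_0\in V$, and let $u^n$ be the corresponding solutions. By \eqref{stab} and \eqref{apriori}, $u^n$ converges in $C([0,\infty);H)$ to a limit $u$ that satisfies \eqref{apriori}. By Step 4 and interpolation, the convergence holds in $C([\delta,\infty);H^{7/4})$ for every $\delta>0$. So $u$ is a mild solution on each $[\delta,\infty)$, and it is regular on $(0,\infty)$.

The standard bound $\frac d{dt}\norm{\nabla u^n}^2\le C\norm{\nabla u^n}^6$ gives $\limsup_{t\to0}\norm{\nabla u(t)}\le\norm{\nabla u_0}$. Since $u$ is weakly continuous in $V$, it is continuous in $V$ at $t=0$. Uniqueness follows from \eqref{stab}.
\end{proof}

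\begin{remark}
The growth condition on $g$ is needed for \eqref{L6} and \eqref{small}, so the proof does not settle the criterion $u_3\in L^5_{t,x}$ for $g=0$. We also do not know whether Theorem \ref{main} holds for some power $\beta<4$. In that range the energy law no longer bounds the exponent in \eqref{qbound}, even up to a logarithm.
\end{remark}

\begin{theorem}\label{noise}
For every $u_0\in V$, the lifetime of the maximal solution of \eqref{sto} satisfies $\lim_{\lambda\to\infty}\Prob(\tau_*=\infty)=1$.
\end{theorem}

\begin{proof}
The splitting into forced and unforced modes, the polarized Fourier--Wiener norms, the reference flow, and the small-data argument in Step 5 come from \cite{BK}. The new point is that the forced part of the solution need not stay small. It suffices that it tends to zero in measure while its excursions are controlled in expectation.

Let $\cS$ be the orthogonal projection of $H$ onto $\{u_3=0\}$, and let $\cR=I-\cS$. Both are Fourier multipliers, with symbols $S_\xi$ and $R_\xi$. The operator $K$ has symbol $\kappa_\xi R_\xi$, where $\kappa_\xi=|\xi_h|^2/|\xi|^2$, and $R_\xi=0$ when $\xi_h=0$. Put
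\[
|f|_s=\sum_{\xi\ne0}|\xi|^s\big(|R_\xi\hat f(\xi)|+|S_\xi\hat f(\xi)|\big),\qquad|f|_*=|f|_{-3/4}.
\]
The Cauchy--Schwarz inequality gives $|f|_*\lesssim\norm{\nabla f}$ and $\norm f_\infty\lesssim|f|_0\le|f|_{1/4}\lesssim\norm{\Delta f}$. H\"older's inequality and the convolution formula for products give
\begin{equation}\label{wiener}
\begin{gathered}
|f|_{1/4}^2\le|f|_*|f|_{5/4},\qquad|f|_0|f|_{1/4}\le|f|_*^{9/8}|f|_{5/4}^{7/8},\\
|B(f,f')|_*\lesssim|f|_0|f'|_{1/4}+|f|_{1/4}|f'|_0 .
\end{gathered}
\end{equation}

Let $v=\cS v$ solve $\partial_tv+Av+\cS B(v,v)=0$ with $v(0)=\cS u_0$. Since $v_3=0$, \eqref{cub1} shows that $\norm{\nabla_hv}$ does not increase. With the energy law this gives $\int_0^\infty\norm{\nabla_hv}^4<\infty$. By \eqref{cub2},
\[
\frac d{dt}\norm{\nabla v}^2+\norm{\Delta v}^2\lesssim\norm{\nabla_hv}^4\norm{\nabla v}^2 .
\]
These estimates hold for the Galerkin approximations. They give a global solution $v\in C([0,\infty);V)$ with $\rho:=\norm{\Delta v}\in L^2(0,\infty)$.

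\emph{Step 1: a continuation criterion.} By Proposition \ref{localsto}, the process
\[
\norm{\nabla u(t)}^2\exp\Big(-\int_0^t(\norm u_\infty^2+\lambda^2)\,ds\Big)
\]
is a nonnegative local supermartingale on $[0,\tau_*)$. It is therefore almost surely bounded, and so
\begin{equation}\label{crit}
\int_0^{\tau_*}\norm u_\infty^2\,dt=\infty\qquad\text{almost surely on }\{\tau_*<\infty\}.
\end{equation}

\emph{Step 2: bounds independent of $\lambda$.} The difference $y=u-v$ satisfies
\[
dy=(\Delta y-f)\,dt+\lambda Ky\,dW,\qquad f=B(u,u)-\cS B(v,v).
\]
Let $c_\xi=R_\xi\hat y(\xi)$. The product of $c_\xi$ with $\exp(-\lambda\kappa_\xi W+\lambda^2\kappa_\xi^2t/2)$ is absolutely continuous in time. Hence
\begin{equation}\label{mode}
d|c_\xi|=(-|\xi|^2|c_\xi|+h_\xi)\,dt+\lambda\kappa_\xi|c_\xi|\,dW,\qquad|h_\xi|\le|R_\xi\hat f(\xi)| .
\end{equation}
The same formula, without the noise, holds for $S_\xi\hat y(\xi)$. We multiply by $|\xi|^{-3/4}$ and sum over $\xi$. Since $|f|_*$ is locally integrable on $[0,\tau_*)$, so is $|y|_{5/4}$, and
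\begin{equation}\label{ito}
d|y|_*+|y|_{5/4}\,dt\le|f|_*\,dt+\chi\,dW,\qquad0\le\chi\le\lambda|y|_* .
\end{equation}
By \eqref{wiener} and Young's inequality,
\begin{equation}\label{fbound}
|f|_*\le\tfrac12|y|_{5/4}+C\big(\rho^2+\rho^2|y|_*+|y|_*^9\big).
\end{equation}

Fix $T\ge1$ and $L>|y(0)|_*$, and define
\[
\theta=T\wedge\tau_*\wedge\inf\{t<\tau_*:|y|_*\ge L\},\qquad\Lambda=\int_0^\theta|y|_{5/4}\,dt .
\]
Localizing \eqref{ito} and taking expectations, we find that $\E\Lambda$ and $\E\int_0^\theta|f|_*\,dt$ are bounded independently of $\lambda$. Also $\int_0^\theta\norm u_\infty^2\lesssim\int_0^\infty\rho^2+L\Lambda$. So \eqref{crit} shows that $\theta<\tau_*$ almost surely.

\emph{Step 3: $y$ tends to zero in measure.} Let $\xi_h\ne0$. It\^o's formula for $\log(1+|c_\xi|)$ and \eqref{mode} give
\[
\frac{\lambda^2\kappa_\xi^2}2\,\E\int_0^\theta\frac{|c_\xi|^2}{(1+|c_\xi|)^2}\,dt\le|c_\xi(0)|+|\xi|^{3/4}\,\E\int_0^\theta|f|_*\,dt .
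\]
Since $|c_\xi|\le|\xi|^{3/4}L$ on $[0,\theta]$, it follows that $\E\int_0^\theta|c_\xi|\,dt\to0$ as $\lambda\to\infty$. The modes with $|\xi|>n$ contribute at most $n^{-2}\E\Lambda$ to $\E\int_0^\theta|\cR y|_*\,dt$. Therefore
\begin{equation}\label{Rsmall}
\E\int_0^\theta|\cR y|_*\,dt\longrightarrow0 .
\end{equation}

The part $\cS y$ starts from zero and is not subject to noise. Its source is $\cS f=\cS[B(v,y)+B(y,v)+B(y,y)]$, and by \eqref{wiener},
\begin{align*}
|\cS f|_*&\lesssim(\rho+|y|_{1/4})\,|\cS y|_{1/4}+\rho\,|\cR y|_{1/4}+|\cR y|_0|\cR y|_{1/4}.
\end{align*}
The contribution of the first term is at most $|\cS y|_{5/4}+C(\rho^2+L|y|_{5/4})|\cS y|_*$. Gronwall's inequality, applied to each path, together with \eqref{wiener} and H\"older's inequality, gives
\begin{multline*}
\sup_{t\le\theta}|\cS y|_*\lesssim\exp\Big(C\int_0^\infty\rho^2+CL\Lambda\Big)\\
\times\Big[\Lambda^{1/2}\Big(\int_0^\theta\rho^2|\cR y|_*\Big)^{1/2}+\Lambda^{7/8}\Big(\int_0^\theta|\cR y|_*^9\Big)^{1/8}\Big].
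\end{multline*}
The variable $\Lambda$ is bounded in probability. The two integrals in the bracket tend to zero in probability, by \eqref{Rsmall} and the bound $|\cR y|_*\le L$. Hence $\sup_{t\le\theta}|\cS y|_*\to0$ in probability. Since $|y|_*\le L$ on $[0,\theta]$, we conclude that
\begin{equation}\label{ysmall}
\E\int_0^\theta|y|_*\,dt\longrightarrow0\qquad\text{as }\lambda\to\infty .
\end{equation}

\emph{Step 4: large excursions are unlikely.} We take expectations in \eqref{ito}, using \eqref{fbound} and $|y|_*^9\le L^8|y|_*$. Gronwall's inequality for $t\mapsto\E|y(t\wedge\theta)|_*$ gives
\[
L\,\Prob(\theta<T)\le\E|y(\theta)|_*\le C_2\Big(1+L^8\,\E\int_0^\theta|y|_*\,dt\Big).
\]
The constant $C_2$ depends on $u_0$ but not on $L$, $T$ or $\lambda$. By \eqref{ysmall},
\begin{equation}\label{excursion}
\limsup_{\lambda\to\infty}\Prob(\theta<T)\le C_2/L .
\end{equation}

\emph{Step 5: conclusion.} By \eqref{wiener}, there is an absolute constant $\delta_0>0$ such that $|B(u,u)|_*\le\frac12|u|_{5/4}$ whenever $|u|_*\le\delta_0$. Let $0<\delta<\delta_0$. Since $|v|_*\lesssim\rho$, we can choose $T$ so that $\int_{T-1}^T|v|_*\,dt\le\delta/2$. Let $\tau_1=\inf\{t<\tau_*:|u|_*\le\delta\}$, with $\inf\emptyset=\infty$. On the event where $\theta=T$ and $\int_0^T|y|_*\,dt\le\delta/2$, we have $\tau_1\le T<\tau_*$. By \eqref{ysmall} and \eqref{excursion},
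\[
\liminf_{\lambda\to\infty}\Prob(\tau_1<\tau_*)\ge1-C_2/L .
\]
After time $\tau_1$ we apply \eqref{ito} with $v=0$. The process $|u|_*+\frac12\int_{\tau_1}^t|u|_{5/4}$ is a nonnegative local supermartingale for as long as it stays below $\delta_0$, and it starts at a value at most $\delta$. It therefore reaches $\delta_0$ with probability at most $\delta/\delta_0$. If it never does, then $\int_{\tau_1}^{\tau_*}\norm u_\infty^2\lesssim\delta_0^2$, and \eqref{crit} gives $\tau_*=\infty$. Thus
\[
\liminf_{\lambda\to\infty}\Prob(\tau_*=\infty)\ge1-\frac{C_2}L-\frac\delta{\delta_0}.
\]
Letting $L\to\infty$ and $\delta\to0$ completes the proof.
\end{proof}

\end{document}
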